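# Krein's formula at every point of the complex plane: a sharp spectral theorem for abstract boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ryzhov proved that a point $z\in\rho(A_0)$ is a resolvent point of the operator $A_\beta$ with boundary condition $(\beta_0\Gamma_0+\beta_1\Gamma_1)u=0$ if $\overline{\beta_0+\beta_1M(z)}$ is boundedly invertible. We replace this sufficient condition by an exact formula for the whole of $\sigma(A_\beta)$, including the part inside $\sigma(A_0)$. The formula needs neither bounded invertibility nor simplicity of the minimal operator. Self-adjointness of $A_0$ is replaced by a log-log bound on its resolvent, and this bound is optimal. We also obtain a sharp criterion for a question of Brown, Hinchcliffe, Marletta, Naboko and Wood.

## 1. Setting and previous results

Let $H,E$ be Hilbert spaces. The data are:

- a closed operator $A_0$ in $H$ with $0\in\rho(A_0)$ and resolvent $R_0(z)=(A_0-z)^{-1}$;
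- a bounded injective $\Pi:E\to H$ with $\operatorname{ran}\Pi\cap\operatorname{dom}A_0=\{0\}$;
- a bounded $\Theta:H\to E$ and a densely defined operator $\Lambda$ in $E$.

*Ryzhov's case* [R] is $A_0=A_0^*$, $\Theta=\Pi^*$, $\Lambda=\Lambda^*$.

For $u=A_0^{-1}f+\Pi\varphi$ put $Au=f$ and $\Gamma_0u=\varphi$. If $\varphi\in\operatorname{dom}\Lambda$, put $\Gamma_1u=\Theta f+\Lambda\varphi$. As in [R], let $\beta_1$ be bounded, let $\operatorname{dom}\beta_0\supset\operatorname{dom}\Lambda$, and let $\beta_0+\beta_1\Lambda$ be closable with closure $\mathscr B$. Then $\beta_0\Gamma_0+\beta_1\Gamma_1$ extends to
$$\mathfrak b u=\mathscr B\Gamma_0u+\beta_1\Theta Au\qquad(\Gamma_0u\in\operatorname{dom}\mathscr B).$$
The operator under study is $A_\beta=A|_{\ker\mathfrak b}$. For $z\in\rho(A_0)$ put
$$S_z=(I+zR_0(z))\Pi,\qquad \Theta_z=\Theta(I+zR_0(z)),\qquad N(z)=z\Theta S_z,$$
$$M(z)=\Lambda+N(z),\qquad B(z)=\mathscr B+\beta_1N(z)=\overline{\beta_0+\beta_1M(z)}.$$

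The main theorem of [R], Theorem 5.1, says that in Ryzhov's case bounded invertibility of $B(z)$ implies $z\in\rho(A_\beta)$ and Krein's formula
$$(A_\beta-z)^{-1}=R_0(z)+S_zQ(z)\Theta_z,\qquad Q(z)=-B(z)^{-1}\beta_1.\tag{1}$$

The strongest related results I know are the following.

**Points of $\rho(A_0)$.** Solvability criteria and Krein formulas are known for very general boundary triples [BL, DHM], including triples for adjoint pairs [B]. The converse of Ryzhov's implication holds for ordinary boundary triples [DM, MM]. For self-adjoint realizations it holds without that restriction, given invertibility at one pair of conjugate points [CFP].

**Points of $\sigma(A_0)$, symmetric case.** Under a local simplicity condition, the spectrum of a self-adjoint operator is described by its Weyl function [BR]. For an ordinary boundary triple of a simple symmetric operator and a bounded parameter $C$, the spectrum of the extension is the set to which $(M-C)^{-1}$ cannot be continued; see [CKS, Proposition 2.1].

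**Points of $\sigma(A_0)$, non-symmetric case.** In [BHMNW], analyticity of the $M$-function is shown to imply analyticity of the resolvent bordered by the "detectable subspaces" in two situations: for certain finite-dimensional borderings, and at isolated spectral points. The full statement fails in one of their examples and holds in another, and they ask what accounts for the difference. The question is taken up again in [BMNW]. In systems theory the analogous property is called spectral minimality, and it fails in general (see [BBF]).

## 2. Results

Let $F$ be a holomorphic function on an open set $O$, with values in the bounded operators. Call $F$ **regular at** $\lambda\in\mathbb C$ if there is a disc $U\ni\lambda$ such that $O\cap U$ is dense in $U$ and $F|_{O\cap U}$ extends holomorphically to $U$. Let $\operatorname{Sing}F$ be the set of all other points.

Put $\|R_0(z)\|=\infty$ on $\sigma(A_0)$. Call $A_0$ **tame** if every point of $\mathbb C$ lies in a disc $U$ on which one of the following holds.

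**(L)** There are a line $\ell$ and a nonincreasing $\omega:(0,\infty)\to[e,\infty)$ such that, with $d(z)=\operatorname{dist}(z,\ell)$,
$$\|R_0(z)\|\le\frac{\omega(d(z))}{d(z)}\quad(z\in U\setminus\ell),\qquad\int_0^1\log\log\omega(t)\,dt<\infty .$$

**(D)** For some $s>1$, $\displaystyle\iint_U(\log^+\log^+\|R_0(z)\|)^s\,dx\,dy<\infty$.

A tame operator has dense resolvent set. Every self-adjoint operator is tame. So is every Schatten-class resolvent perturbation of one, if its resolvent set meets both half-planes (Proposition 5).

**The hidden spectrum.** Let $\gamma$ be a bounded operator into $H$, and $\tau$ a bounded operator on $H$ with values in some Hilbert space.

- Let $H_c$ be the smallest closed subspace containing $\operatorname{ran}\gamma$ and invariant under all $R_0(z)$.
- Let $H_o$ be the smallest closed subspace containing $\operatorname{ran}\tau^*$ and invariant under all $R_0(z)^*$.

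Following Kalman's decomposition in systems theory, put
$$H_1=H_c\cap H_o^\perp,\qquad H_2=H_c\ominus H_1,\qquad H_3=H_c^\perp .$$
Fix $w\in\rho(A_0)$, let $K_j$ be the compression of $R_0(w)$ to $H_j$, and define
$$\sigma_h(\gamma,\tau)=\{z: I-(z-w)K_1\text{ or }I-(z-w)K_3\text{ is not invertible}\}.$$
All $R_0(z)$ are upper triangular in $H_1\oplus H_2\oplus H_3$. By the resolvent identity, $\sigma_h$ is therefore independent of $w$ and contained in $\sigma(A_0)$. If $A_0$ is self-adjoint, the $H_j$ reduce it, and $\sigma_h=\sigma(A_0|_{H_1\oplus H_3})$.

**Theorem 1.** *Let*
$$Z=\{z\in\rho(A_0):\ \ker B(z)=\{0\},\ \ \beta_1\operatorname{ran}\Theta\subset\operatorname{ran}B(z)\}.$$

*(a) We have $Z=\rho(A_0)\cap\rho(A_\beta)$. On $Z$, formula (1) holds, and $Q(z)\Theta$ is a holomorphic family of bounded operators.*

*Now let $A_0$ be tame, for instance self-adjoint.*

*(b) If $Z=\emptyset$, then $\sigma(A_\beta)=\mathbb C$. Otherwise fix $w\in Z$ and put $V=S_wQ(w)\Theta_w$. Then*
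$$\boxed{\ \sigma(A_\beta)=\operatorname{Sing}(Q\Theta)\cup\sigma_h(V,V).\ }$$
*Outside $\sigma_h(V,V)$, the function $Q\Theta$ and the resolvent of $A_\beta$ have the same poles, with the same orders.*

*(c) Suppose $B(w)$ is boundedly invertible for one $w\in\rho(A_0)$. Then $B(z)$ is boundedly invertible exactly for $z\in Z$, and*
$$\sigma(A_\beta)=\operatorname{Sing}(B^{-1})\cup\operatorname{Sing}(NB^{-1})\cup\sigma_h(\Pi,\Theta).$$

The last set does not depend on the boundary condition. In Ryzhov's case it is empty exactly when the ranges of the $S_z$ span $H$, that is, when the minimal operator is simple.

Theorem 1 follows from a result on arbitrary pairs of closed operators. Let $\widetilde A$ be closed with resolvent $R(z)$, and fix $w\in\Omega:=\rho(A_0)\cap\rho(\widetilde A)$. Throughout, write
$$a=z-w,\qquad K=R_0(w),\qquad T=R(w),\qquad V=T-K,$$
$$J_0(z)=I+aR_0(z)=(I-aK)^{-1},\qquad J(z)=I+aR(z)=(I-aT)^{-1}.$$
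The normalization $0\in\rho(A_0)$ is not needed in the next theorem.

**Theorem 2.** *Let $A_0$ be tame. Suppose $V=\gamma F_1=F_2\tau$ with bounded operators $\gamma,\tau,F_1,F_2$. Put $\Phi(z)=\tau J(z)\gamma$ on $\Omega$. Then*
$$\sigma(\widetilde A)=\operatorname{Sing}\Phi\cup\sigma_h(\gamma,\tau).$$
*Let $q\neq0$ be a polynomial, and let $P_c,P_o$ be the orthogonal projections onto $H_c,H_o$. Then $q\Phi$ is regular at $\lambda$ if and only if $qP_oRP_c$ is. For $\lambda\notin\sigma_h(\gamma,\tau)$, this holds if and only if $qR$ is regular at $\lambda$.*

The integral condition in (L) cannot be relaxed for any majorant.

**Theorem 3.** *Let $\omega:(0,1]\to[e,\infty)$ be nonincreasing with $\int_0^1\log\log\omega=\infty$. There are data as in Section 1, with $E=\mathbb C$ and $\beta_0=\beta_1=1$, such that:*

1. *$\sigma(A_0)=\sigma(A_\beta)$ is a line $\ell$, and $\|R_0(z)\|\le2\omega(d(z))/d(z)$ for $0<d(z)\le1$;*
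2. *$H_c=H_o=H$ for the pair $(V,V)$, so the hidden spectrum is empty;*
3. *$M$ and $Q$ are regular at every point of an open segment of $\ell$.*

**What is new.** Part (a) and the first assertion of (c) are routine variants of [BL, DHM, CFP]. The new results are the spectral identities in Theorem 1, together with Theorems 2 and 3.

Even for self-adjoint $A_0$, the identities go beyond the results quoted above. They allow unbounded $M$, non-self-adjoint and degenerate boundary conditions, and non-simple minimal operators, and they identify the spectrum that $Q$ can miss.

Part (b) also applies when Ryzhov's hypothesis fails at every point. An example is the Dirichlet decoupling in [R, §2], where $B(z)$ is a compact single layer operator although $A_\beta$ is self-adjoint.

## 3. A normal family lemma

The following is a form of the theorems of Levinson–Sjöberg and Domar [Do, Ko]. We include Domar's argument.

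**Lemma 4.** *Suppose (L) or (D) holds on a disc $U$, and let $c>0$. The holomorphic functions $\phi$ on $U$ satisfying $|\phi|\le c(1+\|R_0\|)^2$ on $U\cap\rho(A_0)$ form a locally bounded family.*

*Proof.* Put $u=\log|\phi|$ and $E_n=\{z\in U:2^{n-1}\le u(z)\le2^{n+1}\}$. We first find radii $r_n>0$, $n\ge n_0$, with two properties:

- $E_n$ covers at most a quarter of the area of any disc of radius $r_n$;
- $\sum_{n\ge k}r_n\le\varepsilon_k$, where $n_0$ and the sequence $\varepsilon_k\to0$ do not depend on $\phi$.

Under (L), put $\omega_1(t)=e+c(1+\omega(t)/t)^2$. This function is nonincreasing and $\int_0^1\log\log\omega_1<\infty$. Hence the lengths $d_n$ of the intervals $\{t>0:\log\omega_1(t)\ge2^{n-1}\}$ are summable from some $n_0$ on. Since $E_n\subset\{d(z)\le d_n\}$, we may take $r_n=6d_n+2^{-n}$.

Under (D), each point lies in at most three of the $E_n$, so $\sum_{n\ge2}n^s|E_n|$ is bounded independently of $\phi$. By Cauchy–Schwarz, $r_n=2|E_n|^{1/2}+2^{-n}$ works.

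Suppose $u(z_n)\ge2^n$ and $\overline{D(z_n,r_n)}\subset U$. If $u\le2^{n+1}$ on this disc, its mean there is at most
$$\tfrac34\,2^{n-1}+\tfrac14\,2^{n+1}<2^n,$$
which contradicts subharmonicity. So $u(z_{n+1})>2^{n+1}$ for some $z_{n+1}\in D(z_n,r_n)$.

If $u(z)\ge2^k$ and $\overline{D(z,\varepsilon_k)}\subset U$, iteration makes $u$ unbounded above on this compact disc. That is impossible. Thus $u(z)<2^k$ whenever $\operatorname{dist}(z,\partial U)>\varepsilon_k$. ∎

## 4. Proof of Theorem 2

**Step 1: identities.** On $\Omega$ we have $J-J_0=aJVJ_0=aJ_0VJ$. Put
$$G(z)=V+aVJ(z)V=V+aF_2\Phi(z)F_1.$$
Then
$$JV=J_0G,\qquad R=R_0+J_0GJ_0.\tag{2}$$
For $\delta\in\rho(A_0)$ and $b=\delta-w$ we have $a(I-bK)-b(I-aT)=(z-\delta)I+abV$. Multiplying by $J(z)$ and $J_0(\delta)$ on opposite sides gives
$$(z-\delta)J(z)J_0(\delta)=aJ(z)-bJ_0(\delta)-ab\,J(z)VJ_0(\delta),\tag{3}$$
$$(z-\delta)J_0(\delta)J(z)=aJ(z)-bJ_0(\delta)-ab\,J_0(\delta)VJ(z).\tag{4}$$

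**Step 2: triangular form.** The factorizations of $V$ show that $\operatorname{ran}V\subset H_c$ and that $V$ vanishes on $H_o^\perp$. The same is then true of $G(z)$. By (2), $H_c$ and $H_o^\perp$ are invariant under $R(z)$ for $z\in\Omega$. Since $\rho(A_0)$ is dense, this holds for all $z\in\rho(\widetilde A)$.

So $T$ and all $J(z)$ are upper triangular in $H_1\oplus H_2\oplus H_3$. The diagonal blocks of $T$ are $T_1=K_1$, $T_2$ and $T_3=K_3$. Let $\Sigma$ be the set of $z$ for which $I-aT_2$ is not invertible. Since $z\in\rho(\widetilde A)$ if and only if $I-aT$ is invertible,
$$\sigma(\widetilde A)=\Sigma\cup\sigma_h(\gamma,\tau).\tag{5}$$

**Step 3: continuation is a closed property.** Suppose $q\Phi$ is regular at $\lambda$. Choose a disc $U\ni\lambda$ in which $\Omega$ is dense, on which $q\Phi$ has a bounded holomorphic extension, and on which (L) or (D) holds. Then $qG$ is bounded on $\Omega\cap U$, so (2) gives
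$$\|q(z)J(z)\|\le c\,(1+\|R_0(z)\|)^2,\qquad z\in\Omega\cap U.\tag{6}$$

Write $f\sim g$ if $q(z)(J(z)f,g)$ extends from $\Omega\cap U$ to a holomorphic function $\phi_{f,g}$ on $U$. By density and continuity, (6) gives
$$|\phi_{f,g}|\le c(1+\|R_0\|)^2\|f\|\|g\|\quad\text{on }U\cap\rho(A_0).$$
By Lemma 4, for each compact $Y\subset U$ there is $c_Y$ such that
$$\sup_Y|\phi_{f,g}|\le c_Y\|f\|\|g\|\qquad\text{whenever } f\sim g.\tag{7}$$
Montel's theorem now shows that $\{(f,g):f\sim g\}$ is closed in $H\times H$.

**Step 4: propagation.** Let
$$\mathcal X=\{f:\ f\sim g\text{ for all }g\in\operatorname{ran}\tau^*\}.$$
This is a closed subspace. It contains $\operatorname{ran}\gamma$, and hence $\operatorname{ran}V$.

Take $f\in\mathcal X$, $g\in\operatorname{ran}\tau^*$ and $\delta\in\rho(A_0)$. By (3), the function $(z-\delta)q(z)(J(z)J_0(\delta)f,g)$ extends to $U$. If $\delta\notin U$, we can divide by $z-\delta$. We can also do so if $\delta\in\Omega\cap U$, because the quotient is already holomorphic near $\delta$. These two kinds of points $\delta$ are dense in $\rho(A_0)$.

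Thus $\mathcal X$ is invariant under all $J_0(\delta)$, and hence under all $R_0(\delta)$, the case $\delta=w$ following by continuity. Therefore $\mathcal X\supset H_c$.

It follows that the closed subspace
$$\mathcal Y=\{g:\ f\sim g\text{ for all }f\in H_c\}$$
contains $\operatorname{ran}\tau^*$, and hence $\operatorname{ran}V^*$. The same argument with (4) shows that $\mathcal Y$ is invariant under all $R_0(\delta)^*$. So $\mathcal Y\supset H_o$. Also $\mathcal Y\supset H_c^\perp$, since $J(z)H_c\subset H_c$. Consequently
$$\mathcal Y\supset\overline{H_o+H_c^\perp}=H_1^\perp .$$

By (7), the forms $\phi_{f,g}(z)$ on $H_c\times H_1^\perp$ define a holomorphic operator function on $U$. We have proved that
$$qP_{H_1^\perp}JP_c\ \text{ is regular at }\lambda.\tag{8}$$

**Step 5: conclusions.** We have $R=JT$, $TH_c\subset H_c$ and $H_o\subset H_1^\perp$. So (8) implies that $qP_oRP_c$ is regular at $\lambda$. The converse follows from $\Phi=\tau\gamma+a\tau P_oRP_c\gamma$.

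By (8), the function $q(z)(I-aT_2)^{-1}$ on $\Omega$ is regular at $\lambda$. For $q=1$, its extension is a two-sided inverse of $I-aT_2$ near $\lambda$, by continuity. Hence $\Sigma\subset\operatorname{Sing}\Phi$. Clearly $\operatorname{Sing}\Phi\subset\sigma(\widetilde A)$. With (5), this proves the spectral identity.

Finally, let $\lambda\notin\sigma_h(\gamma,\tau)$. Then $(I-aT_1)^{-1}$ and $(I-aT_3)^{-1}$ are holomorphic near $\lambda$. Each entry of the triangular inverse $J=(I-aT)^{-1}$ is a sum of products in which $(I-aT_2)^{-1}$ occurs at most once. So regularity of $q\Phi$ implies that of $qJ$, and of $qR=qJT$. The converse is immediate. ∎

## 5. Proof of Theorem 1

**(a)** Let $z\in\rho(A_0)$. Then $(A-z)S_z=0$ and $\Gamma_0S_z=I$. Hence each $u\in\operatorname{dom}A$ is uniquely of the form $u=R_0(z)f+S_z\varphi$, with $f=(A-z)u$ and $\varphi=\Gamma_0u$. Substituting $Au=f+zu$ gives
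$$\mathfrak bu=B(z)\varphi+\beta_1\Theta_zf\qquad(\varphi\in\operatorname{dom}\mathscr B).\tag{9}$$
Since $\operatorname{ran}\Theta_z=\operatorname{ran}\Theta$, the operator $A_\beta-z$ is bijective exactly when $z\in Z$. Its inverse is then given by (1). The operator $B(z)^{-1}\beta_1\Theta$ is closed and everywhere defined, hence bounded. So $Z=\rho(A_0)\cap\rho(A_\beta)$.

Take $\widetilde A=A_\beta$, $w\in Z$ and $\tau=Q(w)\Theta_w$, so that $V=S_w\tau$. We have $S_z=J_0(z)S_w$ and $\Theta_z=\Theta_wJ_0(z)$. Comparing (1) with (2) gives $S_wQ(z)\Theta_w=G(z)$. Since $S_w$ is injective,
$$Q(z)\Theta_w=\tau+a\,\tau J(z)V.\tag{10}$$
This proves holomorphy, because $\Theta_w$ is $\Theta$ times a fixed invertible operator.

**(b)** If the open set $\rho(A_\beta)$ is nonempty, it meets the dense set $\rho(A_0)$. This proves the first assertion.

For the rest, apply Theorem 2 with $\gamma=V$ and the above $\tau$. Since $\ker\tau=\ker V$, the hidden spectrum is $\sigma_h(V,V)$. By (10), $qQ\Theta$ and $q\Phi$ are regular at the same points; both are regular at $w$. Taking $q=1$ gives the identity. Taking $q=(z-\lambda)^k$ gives the statement on poles.

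**(c)** Put $\gamma=S_wB(w)^{-1}$ and $\tau=\Theta_w$, so that $V=-\gamma\beta_1\tau$. For $z\in Z$ and $\psi\in E$, the vector
$$u=J(z)\gamma\psi=\gamma\psi+aR(z)\gamma\psi$$
satisfies $(A-z)u=0$ and $\mathfrak bu=\psi$. By (9), $B(z)$ is onto. It is also closed and injective, so it is boundedly invertible, and $S_zB(z)^{-1}=J(z)\gamma$. Conversely, bounded invertibility of $B(z)$ implies $z\in Z$.

The resolvent identity gives $N(z)-N(w)=a\Theta_wS_z$. Therefore
$$(N(z)-N(w))B(z)^{-1}=a\Phi(z),\qquad B(z)^{-1}=B(w)^{-1}\bigl(I-a\beta_1\Phi(z)\bigr).$$
Thus $\operatorname{Sing}\Phi=\operatorname{Sing}(B^{-1})\cup\operatorname{Sing}(NB^{-1})$.

Since $\operatorname{dom}\mathscr B$ is dense, $\overline{\operatorname{ran}\gamma}=\overline{\operatorname{ran}S_w}$. So the pairs $(\gamma,\tau)$ and $(\Pi,\Theta)$ generate the same spaces $H_c$ and $H_o$. Theorem 2 completes the proof. ∎

## 6. Proof of Theorem 3

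We use a quasi-analytic weighted space. The passage from $\omega$ to the weight is the Legendre transform familiar from Beurling's work on Levinson's theorem (see [Ko]).

We take $\ell=\mathbb R$ and use the base point $w=i$ in place of $0$. Replacing $A$ by $A-i$ at the end gives the normalization of Section 1.

**The weight.** Put $m=\log\omega\ge1$ and
$$\kappa(t)=\inf_{0<y\le1}\bigl(m(y)+y|t|/2\bigr).$$
This function is even and positive, and it is nondecreasing and concave on $[0,\infty)$. Hence $\kappa(t+s)\le\kappa(t)+\kappa(s)$. Also $\kappa(t)=o(|t|)$ as $|t|\to\infty$.

For $t>0$, let $\eta(t)$ be the length of the interval $\{y\in(0,1]:m(y)/y>t\}$. If $y<\eta(t)$, monotonicity gives $m(y)\ge t\eta(t)$. If $y\ge\eta(t)$, then $yt/2\ge t\eta(t)/2$. Thus $\kappa(t)\ge t\eta(t)/2$, and by Tonelli's theorem
$$\int_1^\infty\frac{\kappa(t)}{t^2}\,dt\ge\frac12\int_1^\infty\frac{\eta(t)}t\,dt=\frac12\int_0^1\log\frac{m(y)}y\,dy=\infty.\tag{11}$$

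**The operators.** Let $H=L^2(\mathbb R,e^{2\kappa}dt)\subset L^2(\mathbb R)$. Let $A=-i\,d/dt$ act on those $u\in H$ that are locally absolutely continuous on each half-line and satisfy $u'\in H$. Put
$$\Gamma_0u=u(0+)-u(0-),\qquad A_0=A|_{\ker\Gamma_0}.$$
For $\pm\operatorname{Im}z>0$ let $e_z(t)=\pm e^{izt}\mathbf 1_{\{\pm t>0\}}$. Then $e_z\in\ker(A-z)$ and $\Gamma_0e_z=1$.

Translation by $s$ has norm at most $e^{\kappa(s)}$ in $H$. Hence $R_0(z)f=i\,e_z*f$ is bounded for all nonreal $z$. For $y=|\operatorname{Im}z|\in(0,1]$,
$$\|R_0(z)\|\le\int_0^\infty e^{\kappa(s)-ys}\,ds\le\frac{2\omega(y)}y.$$

With $\hat u(x)=\int u(t)e^{-ixt}dt$, define
$$\Gamma_1u=\frac1{2\pi}\lim_{r\to\infty}\int_{1<|x|<r}\hat u(x)\,dx .$$
This functional is bounded in the graph norm on $\operatorname{dom}A_0\subset H^1(\mathbb R)$. Since $\hat e_z(x)=1/(i(x-z))$, it is also defined on $e_z$, and
$$M(z)=\Gamma_1e_z=\frac1{2\pi i}\log\frac{1+z}{1-z}.$$
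The data are $\Pi1=e_i$, $\Theta=\Gamma_1R_0(i)$ and $\Lambda=M(i)$.

The function $M$ is holomorphic on $\mathbb C\setminus\{x\in\mathbb R:|x|\ge1\}$, where $|\operatorname{Re}M|<1/2$. So $Z\supset\mathbb C\setminus\mathbb R$, and both $M$ and $Q=-1/(1+M)$ continue across $(-1,1)$. This is assertion 3.

**The spectra.** We have $J_0(z)e_i=e_z$. The identity $JV=J_0G$ gives $Q(i)J(z)e_i=Q(z)e_z$. Now $\|e_z\|\ge(2|\operatorname{Im}z|)^{-1/2}$, and $|Q|$ is bounded below near every real $x\ne\pm1$. So $J_0$ and $J$ are unbounded near every such $x$. Hence $\sigma(A_0)=\sigma(A_\beta)=\mathbb R$, which completes assertion 1.

**No hidden part.** The space $H_c$ contains every $e_z$. By uniqueness of the Laplace transform on each half-line, $H_c=H$.

Let $f\perp H_o$. Then for all nonreal $z$,
$$0=2\pi\,\Gamma_1R_0(z)f=\int_{|x|>1}\frac{\hat f(x)}{x-z}\,dx .$$
By Stieltjes inversion, $\hat f=0$ almost everywhere on $|x|>1$.

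The Paley–Wiener theorem says that a nonzero $f\in L^2(\mathbb R)$ whose Fourier transform vanishes on a half-line satisfies $\int\log|f(t)|\,(1+t^2)^{-1}dt>-\infty$. But $\log|f|\le|f|e^{\kappa}-\kappa$ and $fe^\kappa\in L^2$, so by (11) this integral is $-\infty$. Thus $f=0$ and $H_o=H$. This is assertion 2. ∎

## 7. Applications

### 7.1 Schatten-class perturbations are tame

**Proposition 5.** *Suppose $\rho(A_0)$ meets both open half-planes. Suppose $W=R_0(w)-(L-w)^{-1}\in\mathfrak S_p$ for some self-adjoint $L$, some nonreal $w\in\rho(A_0)$ and some $p<\infty$. Then (D) holds on every disc.*

*Proof.* We may take $p\ge2$ to be an integer. We use the following facts on the regularized determinant [DS, §XI.9]. The function $\det_p(I-X)$ is holomorphic in $X\in\mathfrak S_p$ and vanishes exactly when $I-X$ is not invertible. Both $|\det_p(I-X)|$ and $|\det_p(I-X)|\,\|(I-X)^{-1}\|$ are at most $\exp\bigl(c(1+\|X\|_p^p)\bigr)$.

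For nonreal $z$ put $J_L(z)=I+a(L-z)^{-1}$ and $X(z)=aJ_L(z)W$. Then $I-aR_0(w)=J_L^{-1}(I-X)$. So $\Delta=\det_p(I-X)$ is not identically zero in either half-plane, and where $\Delta\ne0$,
$$R_0(z)=R_0(w)(I-X(z))^{-1}J_L(z).\tag{12}$$

On $\mathbb C_\pm$ use the disc coordinate $\zeta=(z\mp i)/(z\pm i)$. Then
$$\|X(z)\|_p\le c\,\frac{1+|z|^2}{|\operatorname{Im}z|}\le\frac{4c}{1-|\zeta|}.$$
For large $c'$, the function $g=c'(1-|\zeta|)^{-p}-\log|\Delta|$ therefore dominates $\log^+\|(I-X)^{-1}\|$.

The function $\log|\Delta|$ is locally integrable and has nondecreasing circular means. Hence the mean of $g$ over $|\zeta|=r$ is $O((1-r)^{-p})$ as $r\to1$. By Jensen's inequality, the mean of $g^{1/(2p)}$ is $O((1-r)^{-1/2})$. So $g^{1/(2p)}$ is integrable over the unit disc, and hence over bounded subsets of $\mathbb C_\pm$.

By (12) and $\|J_L(z)\|\le1+|a|/|\operatorname{Im}z|$, the function $(\log^+\|R_0\|)^{1/(2p)}$ is locally integrable in $\mathbb C$. This implies (D). ∎

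### 7.2 The question of Brown, Hinchcliffe, Marletta, Naboko and Wood

In this subsection we use the notation of [BHMNW] for a boundary triple of an adjoint pair. Let $A_C$ be the realization with condition $\Gamma_1u=C\Gamma_2u$, where $C$ is bounded. Let $S_{z,C}$ be its solution operator and $M_C(z)=\Gamma_2S_{z,C}$ its $M$-function. Let $P$ project onto the closed span of the ranges of the $S_{z,C}$, and let $\widetilde P$ be the analogous projection for the adjoint problem.

**Corollary 6.** *Suppose $\rho(A_C)\ne\emptyset$ and some realization $A_{C'}$ is tame; $C'=C$ is allowed. Then, at every $\lambda\in\mathbb C$, the function $M_C$ is regular if and only if $\widetilde P(A_C-z)^{-1}P$ is regular.*

*Proof.* Take $A_0=A_{C'}$, $\widetilde A=A_C$, $\gamma=S_{w,C}$ and $\tau=\Gamma_2R(w)$. The identities of [BHMNW, §2] give
$$S_{z,C}=J(z)\gamma,\qquad M_C(z)=M_C(w)+a\Phi(z),$$
$$V=\gamma\bigl(I+(C'-C)M_{C'}(w)\bigr)(C-C')\tau.$$
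By Green's identity, the solution operator of the adjoint problem at $\bar z$ is $-J(z)^*\tau^*$. With the invariance proved in Step 2, this gives
$$\operatorname{ran}\gamma\subset\operatorname{ran}P\subset H_c,\qquad\operatorname{ran}\tau^*\subset\operatorname{ran}\widetilde P\subset H_o.$$
Theorem 2 proves the forward implication. The identity $\Phi=\tau\gamma+a\tau\widetilde PRP\gamma$ proves the converse. ∎

Thus neither finite-dimensional bordering nor isolation of $\lambda$ is needed. In the counterexample of [BHMNW, §4] the spectrum is a half-plane, so the operator is not tame. Theorem 3 shows that failure can occur even when the spectrum is a line and the continuation is two-sided, for every majorant that violates the log-log condition.

### 7.3 Non-self-adjoint Robin problems on a half-space

Let $v\in L^\infty(\mathbb R^n_+)$ be real. Let $\theta$ be any bounded operator in $E=L^2(\partial\mathbb R^n_+)$; no decay, compactness or symmetry is assumed. Let $A_\theta$ be the form realization of $-\Delta+v$ with boundary condition $\partial_\nu u+\theta\operatorname{tr}u=0$. Let $\mathcal R(z)$ be the Robin-to-Dirichlet map, which sends $\partial_\nu u+\theta\operatorname{tr}u$ to $\operatorname{tr}u$ for $H^1$ solutions of $(-\Delta+v-z)u=0$.

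**Corollary 7.** $\sigma(A_\theta)=\operatorname{Sing}\mathcal R$.

*Proof.* After a shift, assume $v\ge1$. Let $\mathfrak a$ be the Neumann form on $H^1(\mathbb R^n_+)$ and $A_0$ its operator. Define $\Pi$ by $\mathfrak a(\Pi\varphi,h)=(\varphi,\operatorname{tr}h)$ for all $h\in H^1$, and put $\Lambda=\operatorname{tr}\Pi$. This is Ryzhov's case, with $\Lambda$ bounded, $\Gamma_0=\partial_\nu$, $\Gamma_1=\operatorname{tr}$ and $B=I+\theta M$.

The trace inequality gives $\|M(w)\|\to0$ as $w\to-\infty$, so Theorem 1(c) applies. We have $\mathcal R=\Lambda B^{-1}+NB^{-1}$ and $B^{-1}=I-\theta\mathcal R$. Hence $\operatorname{Sing}\mathcal R=\operatorname{Sing}(B^{-1})\cup\operatorname{Sing}(NB^{-1})$.

It remains to show that the reducing subspace $H_c=H_o$ equals $H$. We use a standard unique continuation argument (compare [BR]). Let $f\in H_c^\perp$ have bounded spectral support, and put $u(t)=\cosh(tA_0^{1/2})f$. Then $\partial_\nu u(t)=0$ and $\operatorname{tr}u(t)=\Pi^*A_0u(t)=0$.

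Extend $u$ and $v$ by zero. Then $u$ is a weak solution of $(-\partial_t^2-\Delta+v)u=0$ in $\mathbb R^{n+1}$ that vanishes on a half-space. Unique continuation for bounded potentials gives $u=0$, so $f=0$. Such $f$ are dense in $H_c^\perp$, so $H_c=H$. ∎
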